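\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Epoch}{\mathsf{Epoch}}

\title{\textbf{A Short Proof of Simultaneous APS, MXS, and EFL Guarantees in Polynomial Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akrami, Ashuri, and Mehlhorn recently showed how to allocate indivisible goods among $n$ additive agents so that the allocation is envy-free up to one less-preferred good (EFL), and every agent receives $\frac{2n}{3n-1}$ of her AnyPrice share (APS) and $1-\varepsilon$ of her minimum EFX share (MXS). Their running time is polynomial in the input length and $1/\varepsilon$. We give a short, self-contained proof of this theorem at full strength.

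We replace the two main parts of the original argument. First, we define the APS threshold by a closed formula and justify it with one price vector and one count. This removes the need for duality, fractional partitions, and a search for the threshold. Second, we let an agent exchange her bundle only when she thereby reaches the next value of a run of consecutive goods in her ranking. With this rule the ordinary lone-divider procedure is both polynomial and exactly EFL, so no special repair routine is needed. The bound on its rounds drops from $O(nm^4)$ to $O(nm^2)$ for $m$ goods.

The same proof gives their theorem on residual APS floors and both of their pseudopolynomial algorithms.
\end{abstract}

\section{Introduction}

A set $M$ of $m\ge1$ indivisible goods is to be divided among agents $1,\dots,n$. Agent $i$ has a nonnegative additive valuation $v_i$. An allocation consists of disjoint bundles $A_1,\dots,A_n$ and is \emph{complete} if they cover $M$. We look for a complete allocation in which each agent is content both when she compares her bundle with the others and when she compares it with a benchmark of her own.

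\paragraph{Envy-based fairness.}
An allocation is \emph{EFL}~\cite{BBKN18} if, for every agent $i$ and every bundle $A_j$ with at least two goods, some $g\in A_j$ satisfies
\[
v_i(g)\le v_i(A_i)\qquad\text{and}\qquad v_i(A_j\setminus\{g\})\le v_i(A_i).
\]
The weaker notion EF1 drops the first inequality. The stronger notion EFX imposes the second one for all $g\in A_j$.

\paragraph{Share-based fairness.}
We define the benchmarks for a single valuation $v$, and add a subscript $i$ when $v=v_i$. Partitions may contain empty bundles.

\begin{definition}[AnyPrice share~\cite{BEF21}]
The APS is
\[
\tau=\min_{p}\ \max\{v(S):S\subseteq M,\ p(S)\le 1/n\},
\]
where $p$ ranges over nonnegative prices on the goods with $p(M)=1$.
\end{definition}

\begin{definition}[Minimum EFX share~\cite{CGRSV23}]
An \emph{MXS upper witness of value $b$} is an $n$-partition of $M$ with a marked bundle of value $b$, such that $v(B\setminus\{g\})\le b$ for each of its bundles $B$ and each $g\in B$. The MXS, written $\xi$, is the least value of such a witness.
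\end{definition}

\begin{definition}[Maximin and residual maximin shares~\cite{B11,F25}]
The MMS, written $\mu$, is the largest $t$ such that $M$ splits into $n$ bundles worth at least $t$ each. The RMMS, written $\rho$, is the largest $t$ such that, whenever $0\le k<n$ disjoint bundles worth less than $t$ each are deleted, the rest splits into $n-k$ bundles worth at least $t$ each.
\end{definition}

Taking $k=0$ shows that $\rho\le\mu$. Also $\mu\le\tau$, because at any prices the cheapest bundle of an $n$-partition costs at most $1/n$.

\paragraph{Combining the two.}
Ashuri and Gkatzelis~\cite{AG24} proved that MXS and EFL are compatible, and Akrami and Rathi~\cite{AR25} did so for $2/3$-MMS and EF1. Feige~\cite{F25} unified these results by combining RMMS with EFL; see also~\cite{AFMMR26}. Akrami, Ashuri, and Mehlhorn~\cite{AAM26} then obtained an APS guarantee and a polynomial running time while keeping EFL exact.

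\subsection{Main Results}

The four theorems below are due to~\cite{AAM26}, and Theorem~\ref{thm:main} is the main one. Our contribution is their proof. The hardness theorem of that paper is independent of them and is not treated here.

Valuations are rational, and $\ell$ is the binary length of the input. Put $\beta_n=\frac{2n}{3n-1}$. For integer valuations, put $U=\max_i v_i(M)$.

\begin{theorem}[A computable residual floor]\label{thm:floor}
From a valuation $v$ one can compute, in $O(m^2)$ arithmetic operations, a number $f(v)$ with $\beta_n\tau\le f(v)\le\rho\le\mu$. If $k<n$ disjoint bundles worth less than $f(v)$ each are deleted, the greedy rule of Section~\ref{sec:prelim} splits the rest into $n-k$ bundles worth at least $f(v)$ each.
\end{theorem}

\begin{theorem}[APS, near-exact MXS, and EFL in polynomial time]\label{thm:main}
Given a rational $\varepsilon\in(0,1)$, one can compute in $\poly(n,m,\ell,1/\varepsilon)$ time a complete EFL allocation and, for each agent $i$, an MXS upper witness of value $b_i$, such that
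\[
v_i(A_i)\ge\beta_n\tau_i\qquad\text{and}\qquad
v_i(A_i)\ge(1-\varepsilon)b_i\ge(1-\varepsilon)\xi_i .
\]
\end{theorem}

\begin{theorem}[Exact MXS]\label{thm:exact}
For integer valuations, the guarantees of Theorem~\ref{thm:main} with $\varepsilon=0$ can be achieved in $(U+1)\poly(n,m,\ell)$ time.
\end{theorem}

\begin{theorem}[Exact RMMS]\label{thm:rmms}
For integer valuations, a complete EFL allocation with $v_i(A_i)\ge\rho_i$ for all $i$ can be computed in $\poly(n,m,U,\ell)(U+1)^{n-1}$ time.
\end{theorem}

\subsection{Technical overview}

We keep the outer plan of~\cite{AAM26}. Each agent has a threshold, and a lone-divider procedure tries to meet all thresholds using greedy divisions. A failed division gives the divider a smaller MXS witness, so she lowers her threshold and the procedure restarts. A fixed floor under each threshold protects the APS guarantee. Most of the work lies in constructing the floor and in making the procedure polynomial. Table~\ref{tab:compare} lists what we change in these two parts.

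\paragraph{A formula for the floor.}
Rank the goods by value. Discard the first $h$ goods and those of ranks $n-r+1,\dots,n+r$, and call the remaining set $X$. Put $a=n-h-r$. Explicit prices show that $v(X)\ge a\tau$ for \emph{all} $h$ and $r$. A count shows that a greedy witness of value $b$ has $v(X)\le\frac{3a-1}{2}b$ for \emph{some} $h$ and $r$. The minimum of $2v(X)/(3a-1)$ therefore lies between $\beta_n\tau$ and every such $b$, which is all that a floor must do.

\paragraph{Interval values in place of repairs.}
In the procedure of~\cite{AR25}, an agent exchanges her bundle for any gain, however small, so its bound on the number of exchanges is only pseudopolynomial. In~\cite{AAM26} this is overcome by a dedicated EFL repair, each use of which crosses one of $O(m^4)$ breakpoints. We take the idea of breakpoints from there, but build it into the definition of which sets an agent wants. One trimming step then serves all agents. We also show that the $O(m^2)$ values of intervals in the agent's ranking suffice as breakpoints.

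\begin{table}[t]
\centering\small
\begin{tabularx}{\linewidth}{@{}lXX@{}}
\toprule
Step & In~\cite{AAM26} & Here\\
\midrule
Computing the floor & Two numerical tests and an event sweep & Formula~\eqref{eq:floor}\\[3pt]
Comparing it with APS & Minimax duality, fractional families, and an extremal counting lemma & One price vector (Lemma~\ref{lem:prices})\\[3pt]
Comparing it with greedy & A case analysis against both tests & A weight count (Lemma~\ref{lem:greedy})\\[3pt]
Controlling envy & Trimming, then a two-branch repair & Trimming alone (Lemma~\ref{lem:levels})\\[3pt]
Rounds between restarts & $O(nm^4)$ & $O(nm^2)$\\
\bottomrule
\end{tabularx}
\caption{The steps in which the two proofs differ.}\label{tab:compare}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:floor} treats the floor, and Section~\ref{sec:epoch} the lone-divider procedure. Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:exact}, and Section~\ref{sec:rmms} deduces Theorem~\ref{thm:rmms}. The only outside result we use is that a maximum bipartite matching can be found in polynomial time.

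\subsection{Further related work}

\emph{Share bounds.}
Discarding the best good, or the goods of ranks $n$ and $n+1$, is a standard reduction for MMS~\cite{BL16,GMT19}. Our sets $X$ arise by iterating these reductions. Babaioff, Ezra, and Feige~\cite{BEF21} obtained $\beta_n$-APS without an envy guarantee, and they also bound APS by exhibiting prices. Weighting arguments for the greedy rule are classical in scheduling~\cite{DFL82}. With MMS in place of APS, the inequality $\beta_n\mu\le\rho$ goes back to~\cite{KPW18}, and Qin~\cite{Q26} determines the worst ratio of RMMS to MMS.

\emph{Envy guarantees.}
Trimming to a minimal envied set is used in~\cite{CKMS21}, and it is combined with the lone divider in~\cite{AR25,F25,HP26}. The recent preprint~\cite{EFR26} also discretizes utilities by polynomially many thresholds, for envy-freeness up to a random good. Amanatidis, Korfiati, and Santorinaios~\cite{AKS26} compute allocations that are EF1 and $2/3$-groupwise MMS, using a different algorithm with a weighting analysis. Their theorem does not address APS, MXS, or EFL.

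\section{Preliminaries}\label{sec:prelim}

The unallocated goods form the \emph{pool}. We abbreviate $B\setminus\{g\}$ to $B-g$. Every value we compute is the value of a set of goods, possibly multiplied by $1-\varepsilon$ or by $2/(3a-1)$ for an integer $1\le a\le n$. It therefore suffices to count arithmetic operations.

The \emph{greedy rule} (LPT in scheduling, LGLB in~\cite{AAM26}) splits a set into a prescribed number of bundles. It takes the goods from most to least valuable and puts each into a bundle of least current value, with arbitrary tie-breaking. Let $L$ be the least final value. If $g$ is the last good put into a bundle $C$, then $g$ is a least valuable good of $C$, and
\begin{equation}\label{eq:last}
v(C-g)\le L,
\end{equation}
because $C-g$ had the least value when $g$ arrived and bundles only grow.

\begin{definition}[Residual partition]
A \emph{residual partition} for $v$ consists of $0\le k<n$ arbitrary disjoint \emph{deleted bundles} $D_1,\dots,D_k$ and the $n-k$ \emph{greedy bundles} into which the greedy rule splits the rest of $M$. Its \emph{bound} is
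\[
b=\max\{L,v(D_1),\dots,v(D_k)\},
\]
where $L$ is the least value of a greedy bundle.
\end{definition}

\section{A joint MXS--APS certificate from a closed formula}\label{sec:floor}

Fix a valuation $v$. We define a floor $f(v)$ such that $\beta_n\tau\le f(v)\le b$ for the bound $b$ of every residual partition. If $m<n$, uniform prices give $\tau=0$, and $f(v)=0$ has this property. In the next two lemmas we may thus assume $m\ge n$.

Number the goods so that $v(1)\ge\dots\ge v(m)$. For integers $h,r\ge0$ with $a=n-h-r\ge1$, let
\[
X_{h,r}=\{g\in M:\ h<g\le n-r\ \text{ or }\ g>n+r\}.
\]
The floor is the following minimum over all such pairs:
\begin{equation}\label{eq:floor}
f(v)=\min_{h,r}\ \frac{2\,v(X_{h,r})}{3a-1}.
\end{equation}

\subsection{Explicit prices}

\begin{lemma}[Lower bound on the floor]\label{lem:prices}
Every such pair $h,r$ satisfies $v(X_{h,r})\ge a\tau$. Hence $f(v)\ge\beta_n\tau$.
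\end{lemma}

\begin{proof}
Write $X=X_{h,r}$ and suppose that $v(X)<a\tau$. Since $X$ contains the $a$ goods $h+1,\dots,n-r$, we have $v(n-r)<\tau$. Put $x=\max\{v(n-r),\tau/2\}$ and $y=\tau-x$, so that $0<y\le x$. Define prices
\[
p(g)=\begin{cases}
2y,& g\le h,\\
\min\{v(g),y\}+\max\{v(g)-x,0\},& g>h.
\end{cases}
\]
A good $g>h$ thus costs its value less a discount between $0$ and $x-y$. The discount is $0$ if $v(g)\le y$, and is $x-y$ if $v(g)\ge x$.

Every set $S$ with $v(S)\ge\tau$ costs at least $2y$. This is clear if $S$ contains a good $g\le h$, or two goods worth at least $y$ each. Otherwise at most one of its goods is discounted, so $p(S)\ge\tau-(x-y)=2y$. In particular, $p(M)>0$.

Each of the goods $h+1,\dots,n-r$ has discount $x-y$, since either $x=v(n-r)$ or $x=y$. Each good $g$ with $n-r<g\le n+r$ is worth at most $x$, so it costs at most $y$. Using $v(X)<a(x+y)$, we get
\[
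p(M)\le 2yh+2ry+v(X)-a(x-y)<2y(h+r+a)=2yn.
\]
After scaling the prices to sum to one, every set worth at least $\tau$ costs more than $1/n$. This contradicts the definition of $\tau$.

The second assertion follows because $\frac{2a}{3a-1}\ge\beta_n$ for $1\le a\le n$.
\end{proof}

\subsection{Counting in a residual partition}

\begin{lemma}[Upper bound on the floor]\label{lem:greedy}
The bound $b$ of any residual partition satisfies $f(v)\le b$.
\end{lemma}

\begin{proof}
Call a good \emph{big} if its value exceeds $b$, \emph{medium} if its value lies in $(b/2,b]$, and \emph{small} otherwise. A deleted bundle has no big good and at most one medium good. By~\eqref{eq:last}, a greedy bundle receives nothing more once its value exceeds $b$. So each greedy bundle is a big singleton, a \emph{pair} of medium goods, or an \emph{ordinary} bundle with no big good and at most one medium good. An ordinary bundle has at most one good or ends with a small good, so by~\eqref{eq:last} it is worth at most $3b/2$. A least valuable greedy bundle $C^*$ is worth at most $b$ and is therefore ordinary.

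Let there be $h$ big goods, $\pi$ pairs, and $s$ goods that are big or medium. Only pairs contain two of these $s$ goods, so $s\le n+\pi$. Put $r=\max\{s-n,0\}\le\pi$. Since $C^*$ is ordinary, $h+\pi<n$, and so $a=n-h-r\ge1$. The set $X=X_{h,r}$ omits exactly the big goods and the last $2r$ medium goods. It contains $s-h-2r\le a$ medium goods. It suffices to prove
\begin{equation}\label{eq:goal}
v(X)\le\frac{3a-1}{2}\,b.
\end{equation}

If $\pi=0$, then $r=0$ and $X$ is the union of $a$ bundles of the partition. Each is worth at most $3b/2$, and $C^*$ is worth at most $b$. This gives~\eqref{eq:goal}.

Now let $\pi\ge1$, and consider any pair $\{g,g'\}$, where $g$ was placed first. When $g'$ arrived, no small good had been placed and $\{g\}$ was a least valuable bundle. Hence every ordinary bundle has a medium good worth at least $v(g)\ge v(g')$. As $v(X)$ does not depend on how equal goods are numbered, we may assume that this medium good precedes all $2\pi\ge2r$ paired goods. It then lies in $X$.

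Give weight $v(g)$ to each small good $g$, weight $v(g)-b/2$ to each medium good in $X$, and weight $b/2$ to each of the other $2r$ medium goods. Then:
\begin{itemize}
\item a deleted bundle weighs at most $b$, since no good weighs more than its value;
\item a pair weighs at most $b$, since a medium good weighs at most $b/2$;
\item an ordinary bundle weighs $b/2$ less than its value, so it weighs at most $b$, and $C^*$ weighs at most $b/2$.
\end{itemize}
These $a+r$ bundles hold all goods that are not big, whose total weight is at least $v(X)-ab/2+rb$. Thus $v(X)-ab/2+rb\le(a+r)b-b/2$, which is~\eqref{eq:goal}.
\end{proof}

\subsection{The joint certificate}

The MXS part of the next statement is an observation of~\cite{AAM26}.

\begin{proposition}[One partition certifies both shares]\label{prop:certificate}
A residual partition with bound $b$ is an MXS upper witness of value $b$, and $\beta_n\tau\le f(v)\le b$.
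\end{proposition}

\begin{proof}
Mark a bundle of value $b$. Deleted bundles are worth at most $b$. By~\eqref{eq:last}, so is any greedy bundle with one good removed. The inequalities are Lemmas~\ref{lem:prices} and~\ref{lem:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
If all deleted bundles are worth less than $f(v)$, then $b\ge f(v)$ forces $L\ge f(v)$. This proves the splitting claim and $f(v)\le\rho$. For $m\ge n$, formula~\eqref{eq:floor} has at most $m^2$ terms. After sorting the goods and forming prefix sums, each term takes $O(1)$ operations.
\end{proof}

\section{EFL allocations at fixed thresholds}\label{sec:epoch}

Fix thresholds $t_1,\dots,t_n\ge0$. We describe a procedure, called an \emph{epoch} as in~\cite{AAM26}, that either meets all of them with an EFL allocation or finds a residual partition whose bound is below some agent's threshold.

\subsection{Interval values as utility levels}

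List the goods in nonincreasing order of $v_i$. The \emph{levels} of agent $i$ are the values of the nonempty intervals of this list. There are at most $m(m+1)/2$ of them.

\begin{lemma}[A level between EFL and EFX]\label{lem:levels}
Let $|B|\ge2$, and let $g$ and $z$ be the first and last goods of $B$ in the list of agent $i$. Then she has a level $\lambda$ with
\[
\max\{v_i(g),\,v_i(B-g)\}\le\lambda\le v_i(B-z).
\]
\end{lemma}

\begin{proof}
Slide a window of $|B|-1$ consecutive goods along the list, from the position where it starts at $g$ to the position where it ends at $z$. Its value is at least $v_i(B-z)$ at the start and at most $v_i(B-g)$ at the end. Each step lowers the value by at most
\[
v_i(g)-v_i(z)=v_i(B-z)-v_i(B-g).
\]
So the value cannot jump over $[v_i(B-g),v_i(B-z)]$, and this range contains a level. The number $v_i(g)\le v_i(B-z)$ is also a level. Take the larger of the two.
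\end{proof}

\subsection{Envy-free matchings}

The lone divider relies on the following standard fact; see~\cite{AS22}.

\begin{lemma}[Matching]\label{lem:matching}
Consider a bipartite graph between $q\ge1$ agents and $q$ sets, in which every set has a neighbor. One can find in polynomial time a nonempty matching such that every agent adjacent to a matched set is matched.
\end{lemma}

\begin{proof}
Take a maximum matching. If it is perfect, we are done. Otherwise fix an unmatched set, and let $T$ consist of it and all sets reachable from it by alternating paths. Every agent adjacent to $T$ is matched, as there is no augmenting path, and her partner lies in $T$. There is at least one such agent. Keep only the matching edges of these agents.
\end{proof}

\subsection{One epoch}

Each agent is \emph{assigned} or \emph{unassigned}. The \emph{demand} of an unassigned agent $i$ is $t_i$. The demand of an assigned agent $i$ is her least level strictly above $v_i(A_i)$, or $\infty$ if there is none. An agent \emph{wants} a set if its value to her is at least her demand. A set is \emph{wanted} if some agent, assigned or not, wants it.

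\begin{algorithm}[ht]
\caption{$\Epoch(t)$}\label{alg:epoch}
\begin{algorithmic}[1]
\State Set all $A_i\gets\varnothing$, and let $P\gets\{i:t_i>0\}$ be the set of unassigned agents
\While{$P\ne\varnothing$}
 \State Pick $d\in P$ and split the pool into $|P|$ bundles by the greedy rule for $v_d$\label{line:split}
 \If{one of them is worth less than $t_d$ to $d$}
  \State \Return failure of $d$
 \EndIf
 \State Trim each bundle to an inclusion-minimal wanted subset, called a \emph{candidate}
 \If{some candidate is wanted by no agent in $P$}
  \State Give it to an assigned agent who wants it, and return her old bundle to the pool\label{line:swap}
 \Else
  \State Apply Lemma~\ref{lem:matching}, joining each agent in $P$ to the candidates she wants
  \State Give the matched agents their candidates, and remove these agents from $P$\label{line:match}
 \EndIf
\EndWhile
\State \Return $(A_1,\dots,A_n)$
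\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:epoch}, goods that are not handed out stay in the pool. Trimming is possible because $d$ wants each bundle. Since supersets of wanted sets are wanted, it amounts to deleting single goods for as long as the remainder is wanted.

\begin{proposition}[Outcome of an epoch]\label{prop:epoch}
$\Epoch(t)$ stops after $O(nm^2)$ rounds, each taking polynomial time. If it succeeds, its output is a possibly incomplete EFL allocation with $v_i(A_i)\ge t_i$ for all $i$. If agent $d$ fails, the bundles of the assigned agents and her last split form a residual partition for $v_d$ with bound less than $t_d$.
\end{proposition}

\begin{proof}
An agent only receives sets that she wants. Each time, her new value is at least her old demand, and her demand rises to a higher level or to $\infty$. So demands never fall, and every assigned agent has $v_i(A_i)\ge t_i$. Every round that does not fail raises a demand, which bounds the number of rounds.

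Two properties hold after each round:
\begin{enumerate}
\item[(a)] no unassigned agent wants an allocated bundle;
\item[(b)] no agent wants a proper subset of an allocated bundle.
\end{enumerate}
They hold initially, as bundles are empty and demands are positive. Since demands never fall, only newly allocated candidates need checking. For these, (b) is minimality. Property~(a) holds by the choice of the candidate in line~\ref{line:swap}, and by Lemma~\ref{lem:matching} in line~\ref{line:match}.

If $d$ fails, then $L<t_d$, and by (a) every allocated bundle is worth less than $t_d$ to her. So the bound is less than $t_d$.

If the epoch succeeds, take an agent $i$ and an allocated bundle $B$ with $|B|\ge2$. Let $g,z,\lambda$ be as in Lemma~\ref{lem:levels}. By (b), the level $\lambda\le v_i(B-z)$ is below her demand. She is assigned, so this means $\lambda\le v_i(A_i)$. Hence $v_i(g)$ and $v_i(B-g)$ are both at most $v_i(A_i)$.
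\end{proof}

\subsection{Allocating the remaining goods}

The next lemma is due to Feige~\cite{F25} and uses envy-cycle elimination~\cite{LMMS04}.

\begin{lemma}[Completion]\label{lem:complete}
An EFL allocation can be turned into a complete EFL allocation in polynomial time, with no agent losing value.
\end{lemma}

\begin{proof}
While the pool contains a good $g$, do the following. If some agent $i$ has $v_i(g)>v_i(A_i)$, she exchanges $A_i$ for $\{g\}$. Otherwise, rotate bundles along cycles of agents, each strictly preferring the next agent's bundle to her own, until no such cycle remains. Some bundle $B$ is then envied by nobody, and we add $g$ to it.

No agent's value ever falls. Each new bundle is a singleton, or has the form $B\cup\{g\}$ with $v_i(B),v_i(g)\le v_i(A_i)$ for all $i$. So EFL is preserved. No agent exchanges for the same good twice, so there are at most $nm$ exchanges. At most $m$ additions occur in a row. Each rotation reduces the number of envious pairs, so at most $n^2$ rotations precede an addition.
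\end{proof}

\section{The APS--MXS algorithms}\label{sec:main}

Algorithm~\ref{alg:main} is the restart scheme of~\cite{AAM26}, run with our floor and our epoch. Its parameter is $\varepsilon\in[0,1)$.

\begin{algorithm}[ht]
\caption{$\mathsf{Allocate}(\varepsilon)$}\label{alg:main}
\begin{algorithmic}[1]
\State For each $i$, store a greedy $n$-partition of $M$ for $v_i$, and let $b_i$ be its bound
\Loop
 \State Run $\Epoch(t)$ with $t_i=\max\{f(v_i),(1-\varepsilon)b_i\}$ for all $i$
 \If{it succeeds}
  \State \Return its allocation, completed by Lemma~\ref{lem:complete}, and the stored partitions
 \EndIf
 \State For the agent $d$ who failed, store her new residual partition and set $b_d$ to its bound
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
By Proposition~\ref{prop:certificate}, the partition stored for agent $i$ is always an MXS upper witness of value $b_i$, and $\beta_n\tau_i\le f(v_i)\le b_i$. By Proposition~\ref{prop:epoch} and Lemma~\ref{lem:complete}, the output is complete and EFL, and
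\[
v_i(A_i)\ge t_i\ge\max\{\beta_n\tau_i,(1-\varepsilon)b_i\}.
\]
It remains to count failures. When $d$ fails, her new bound $b_d'$ satisfies $f(v_d)\le b_d'<t_d$. So $t_d\ne f(v_d)$, and therefore
\begin{equation}\label{eq:drop}
b_d'<(1-\varepsilon)b_d.
\end{equation}

Let $\varepsilon>0$. Initially $b_d\le\mu_d\le\tau_d\le\frac32f(v_d)$. After $j\ge1$ failures of $d$, inequality~\eqref{eq:drop} gives
\[
f(v_d)\le b_d<\tfrac32e^{-\varepsilon j}f(v_d).
\]
Hence $\varepsilon j<\ln\frac32<\frac12$, and there are at most $1+n/(2\varepsilon)$ epochs. This proves Theorem~\ref{thm:main}.

Let $\varepsilon=0$ and let the valuations be integral. Then $\sum_i b_i$ is a nonnegative integer, initially at most $\sum_i v_i(M)/n\le U$. By~\eqref{eq:drop} it decreases at each failure, so there are at most $U+1$ epochs. This proves Theorem~\ref{thm:exact}.
\end{proof}

\section{RMMS and EFL for a fixed number of agents}\label{sec:rmms}

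As in~\cite{AAM26}, we replace the greedy rule by an optimal split.

\begin{proof}[Proof of Theorem~\ref{thm:rmms}]
In line~\ref{line:split} of Algorithm~\ref{alg:epoch}, use a split that maximizes the least value $L$. To find one, add the goods one at a time, keeping one partial split for each attainable vector of bundle values. The last coordinate is determined by the others, so each stage has at most $(U+1)^{n-1}$ vectors. Apart from the cost of a round, the proof of Proposition~\ref{prop:epoch} does not depend on the splitting rule.

Start from $t_i=\mu_i\ge\rho_i$, computed in the same way. When $d$ fails, let $b<t_d$ be the maximum of $L$ and her values for the allocated bundles. Set $t_d=b$ and restart. We have $b\ge\rho_d$: otherwise every allocated bundle is worth less than $\rho_d$ to her, and the definition of RMMS gives $L\ge\rho_d>b$, a contradiction. The nonnegative integer $\sum_i t_i\le U$ decreases at each failure. So one of the first $U+1$ epochs succeeds, with $v_i(A_i)\ge t_i\ge\rho_i$ for all $i$. Lemma~\ref{lem:complete} completes its allocation.
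\end{proof}

\section{Conclusion}

Beyond standard lone-divider tools and the restart scheme, the polynomial algorithm for $\beta_n$-APS, $(1-\varepsilon)$-MXS, and EFL rests on three elementary facts about a single sorted list of values: Lemmas~\ref{lem:prices}, \ref{lem:greedy}, and~\ref{lem:levels}. The parameter $\varepsilon$ serves only to bound the number of restarts. Our proof leaves open the question of~\cite{AAM26} whether these guarantees with exact MXS can be reached in polynomial time.

\end{document}
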